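\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RELU}{\textsc{2L-ReLU-NN-Train}$(\mathcal{L})$}
\newcommand{\problemdef}[3]{%
  \begin{center}\begin{minipage}{0.95\textwidth}
  \noindent\textsc{#1}\par\vspace{2pt}
  \begin{tabular}{@{}p{0.14\textwidth}p{0.81\textwidth}@{}}
  \textbf{Input:} & #2\\ \textbf{Question:} & #3
  \end{tabular}\end{minipage}\end{center}}

\title{A Short Proof that Training Neural Networks\\ is NP-Hard in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
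\maketitle

\begin{abstract}
Froese and Hertrich~[NeurIPS~'23] proved that it is NP-hard to decide whether a two-layer ReLU network of given width can exactly fit data with two-dimensional inputs. We give a proof of this theorem that takes about a page. The data lie on three parallel lines, and the pigeonhole principle forces the neurons to solve a numerical matching problem. The same argument shows strong NP-hardness and covers convex networks, small additive errors, and linear threshold activations. A second short reduction shows that the problem is NP-hard already for one-dimensional inputs.
\end{abstract}

\section{Introduction}

A basic computational task in machine learning is to choose the weights of a neural network so that it reproduces given data. This task is intractable even for networks with one hidden layer of rectified linear units (ReLUs) and only two inputs. The purpose of this paper is to give a simple explanation of this fact.

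A \emph{two-layer network} with $d$ inputs and $k$ hidden \emph{neurons} is a function
\[
 \phi\colon\R^d\to\R,\qquad \phi(\mathbf x)=\sum_{j=1}^k a_j[\mathbf w_j\cdot\mathbf x+b_j]_+,
\]
with parameters $\mathbf w_j\in\R^d$, $b_j\in\R$, and $a_j\in\{-1,1\}$. Here $[z]_+\coloneqq\max(0,z)$. For a loss function $\mathcal L\colon\R\times\R\to\R_{\ge0}$, the training problem reads as follows.

\problemdef{\RELU}
{Points $\mathbf x_1,\dots,\mathbf x_n\in\R^d$ with labels $y_1,\dots,y_n\in\R$, a width $k\in\N$, and an error bound $\gamma\ge0$.}
{Does some two-layer network $\phi$ with $k$ neurons satisfy $\sum_{i=1}^n\mathcal L(\phi(\mathbf x_i),y_i)\le\gamma$?}

For convex losses, Arora et al.~\cite{ABMM18} solved this problem in polynomial time when both $d$ and $k$ are constant, and they asked whether constant $d$ is enough. Froese and Hertrich~\cite[Theorem~1]{FH23} showed that it is not, unless $\mathrm P=\mathrm{NP}$: the problem is NP-hard for $d=2$ and $\gamma=0$.

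Their proof, the only one we know of, is a reduction from a variant of \textsc{3-SAT}. Every variable and every clause receives a selection gadget of more than thirty data points, to be fitted by a ridge made of four ReLUs. One lemma classifies the functions fitting a single gadget, a second extends this classification to many gadgets by induction, and a third controls where the ridges overlap.

We reprove the theorem (Theorem~\ref{thm:two}) without selection gadgets and without classifying the fitting functions. We reduce from the problem of grouping given integers into triples with $p+q=r$. Each integer becomes three data points, and each triple becomes one neuron. The only property of networks needed in the analysis is that a network is affine wherever no neuron switches on or off.

We also show that the problem is NP-hard for $d=1$ (Theorem~\ref{thm:one}). By padding, this gives another proof for $d=2$, which starts from the textbook problem \textsc{Exact Cover by 3-Sets}.

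\paragraph*{Implications and Limitations.}
We briefly describe the scope of the two reductions.

\subparagraph{Input Dimension.}
Appending zero coordinates to the inputs does not change the answer. Hence the problem is NP-hard for every fixed $d\ge1$, and strongly NP-hard for every fixed $d\ge2$.

\subparagraph{Size of the Numbers.}
For $d=2$, our labels are polynomially bounded integers, whereas the construction in~\cite{FH23} needs only four different labels. For $d=1$, our numbers are exponentially large, so we do not obtain strong NP-hardness in this case.

\subparagraph{Variants of the Model.}
Hardness for $d=2$ persists if all $a_j$ must equal~$1$, if an output bias or a skip connection is added, and if every label may be missed by less than $1/4$ (Corollary~\ref{cor:gap}). It also holds for linear threshold activations (Corollary~\ref{cor:lt}). In contrast, the reduction for $d=1$ relies on the absence of a free affine term in the definition of~$\phi$.

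\paragraph*{Related Work.}
For unbounded dimension, Dey et al.~\cite{DWX20} and Goel et al.~\cite{GKMR21} proved that training even one ReLU is NP-hard. Megiddo~\cite{Meg88} proved NP-hardness of a related planar problem, the separation of two point sets by $k$ lines. More recently, Lee~\cite{Lee26} showed that minimizing the number of neurons needed to approximate a target function with two hidden layers is NP-hard in every fixed dimension.

Our proofs use several ideas from earlier work. Placing data on three parallel lines and counting the breakpoints forced on each line appears in the selection gadget of Froese and Hertrich~\cite{FH23}, and before that in the $\exists\R$-completeness proof of Bertschinger et al.~\cite{BHJMW23} for networks with two outputs. Both papers work to ensure that the breakpoints on the three lines can be joined up only in the intended way. We leave this choice to the network and use it as the source of hardness. Expressing $p+q=r$ as collinearity of points on three parallel lines is a standard device from the theory of 3SUM-hardness, due to Gajentaan and Overmars~\cite{GO95}. Our reduction for $d=1$ uses the fact that reversing a ReLU changes a network by an affine function. Dereich and Kassing~\cite{DK22} used this fact to characterize the minimum width needed to represent a given function.

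\section{Preliminaries}

\paragraph*{Notation.}
We write $[m]\coloneqq\{1,\dots,m\}$. As in~\cite{FH23}, the loss $\mathcal L$ is arbitrary subject to $\mathcal L(x,y)=0\iff x=y$. For $\gamma=0$, the question is therefore whether some network \emph{fits} the data, that is, satisfies $\phi(\mathbf x_i)=y_i$ for all $i\in[n]$.

\paragraph*{Neurons and Segments.}
Let $g_j(\mathbf x)\coloneqq\mathbf w_j\cdot\mathbf x+b_j$. We say that neuron~$j$ \emph{crosses} a line segment if $g_j$ is strictly positive at one endpoint and strictly negative at the other. In this case, $g_j$ has exactly one zero on the entire line through the segment, and this zero lies strictly between the endpoints.

\begin{observation}\label{obs:cross}
A network is affine on every segment that none of its neurons crosses.
\end{observation}

Indeed, on such a segment each $[g_j]_+$ coincides with $g_j$ or with $0$.

\section{NP-Hardness for Two Dimensions}

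This section contains the complete proof of the theorem of Froese and Hertrich.

\begin{theorem}\label{thm:two}
For $d=2$ and $\gamma=0$, \RELU{} is NP-hard, even if all coordinates and labels are integers of absolute value polynomial in~$n$.
\end{theorem}

We reduce from the following problem. Hulett, Will, and Woeginger~\cite{HWW08} proved that it is strongly NP-complete, that is, NP-complete even if all numbers are bounded by a polynomial in~$m$.

\problemdef{Distinct Numerical Matching with Target Sums (DNMTS)}
{Three pairwise disjoint sets $P,Q,R$, each consisting of $m$ distinct positive integers.}
{Can $P\cup Q\cup R$ be partitioned into $m$ triples $(p,q,r)\in P\times Q\times R$ with $p+q=r$?}

The idea is that the three points $(-1,4p)$, $(0,2r)$, and $(1,4q)$ are collinear exactly if $p+q=r$. We will force the zero line of some neuron to pass close to each such point.

\paragraph*{Construction.}
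Set $k\coloneqq m$ and $\gamma\coloneqq0$, and let
\[
 T_{-1}\coloneqq\{4p\mid p\in P\},\qquad
 T_0\coloneqq\{2r\mid r\in R\},\qquad
 T_1\coloneqq\{4q\mid q\in Q\}.
\]
For each $i\in\{-1,0,1\}$ and each $t\in T_i$, we introduce the three data points
\[
 (i,z)\quad\text{with label}\quad f_i(z)\coloneqq\sum_{s\in T_i}[z-s]_+,
 \qquad z\in\{t-1,\,t,\,t+1\}.
\]
We call the segment from $(i,t-1)$ to $(i,t+1)$ the \emph{window} at height~$t$; see Figure~\ref{fig:windows}. Each of the three lines $x_1=i$ carries $m$ windows. Since their heights are distinct even integers, these windows share at most endpoints. The instance has between $3m$ and $9m$ data points, all its numbers are integers bounded by a polynomial in~$m$, and it can be computed in polynomial time.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=2.8cm,y=0.22cm]
 \small
 \foreach \i in {-1,0,1}{
   \draw[dotted] (\i,1)--(\i,27);
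   \node[below] at (\i,1) {$x_1=\i$};
 }
 \foreach \i/\t in {-1/4,-1/12,0/10,0/14,1/8,1/24}{
   \draw[line width=4pt,black!25] (\i,\t-1)--(\i,\t+1);
   \foreach \e in {-1,0,1}{
     \node[circle,fill,inner sep=1pt] at (\i,\t+\e) {};
   }
 }
 \draw (-1.2,2)--(1.2,26);
 \draw (-1.2,12.4)--(1.2,7.6);
 \node[above left] at (-1,4) {$4$};
 \node[above left] at (-1,12.3) {$12$};
 \node[below right] at (0,9.7) {$10$};
 \node[above left] at (0,14) {$14$};
 \node[above right] at (1,8) {$8$};
 \node[above left] at (1,24) {$24$};
\end{tikzpicture}
\caption{The windows (gray) and data points for $P=\{1,3\}$, $Q=\{2,6\}$, and $R=\{5,7\}$. The solid lines are the zero lines of the two neurons representing $1+6=7$ and $3+2=5$.}
\label{fig:windows}
\end{figure}

\begin{lemma}\label{lem:bijection}
Suppose that a network $\phi$ with $m$ neurons fits the data. Then, on each of the three lines, crossing is a bijection between the neurons and the windows.
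\end{lemma}

\begin{proof}
Fix $i$. For every $t\in T_i$, we have
\begin{equation}\label{eq:bend}
 f_i(t-1)-2f_i(t)+f_i(t+1)=1,
\end{equation}
because the summand $[z-t]_+$ of $f_i$ contributes $1$, while all other summands are affine on $[t-1,t+1]$ and contribute $0$. Thus $\phi$ is not affine on any of the $m$ windows, and by Observation~\ref{obs:cross} each of them is crossed by some neuron. A neuron crosses at most one of them, since its unique zero on the line then lies in the interior of that window. As there are only $m$ neurons, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
First let the triples $(p_j,q_j,r_j)$, $j\in[m]$, solve the DNMTS instance, and define
\begin{equation}\label{eq:solution}
 g_j(x_1,x_2)\coloneqq x_2-2(q_j-p_j)x_1-2(p_j+q_j),
 \qquad \phi\coloneqq\sum_{j=1}^m[g_j]_+.
\end{equation}
For $x_1=-1,0,1$, the function $g_j$ equals $x_2-4p_j$, $x_2-2r_j$, and $x_2-4q_j$, respectively. Every number occurs in exactly one triple, so $\phi(i,z)=f_i(z)$ for all $i\in\{-1,0,1\}$ and $z\in\R$. Hence $\phi$ fits the data.

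Conversely, let a network with $m$ neurons fit the data. By Lemma~\ref{lem:bijection}, neuron~$j$ crosses one window on each line, say at heights $4p_j\in T_{-1}$, $2r_j\in T_0$, and $4q_j\in T_1$, and the triples $(p_j,q_j,r_j)$ partition $P\cup Q\cup R$. Fix $j$, and let $(i,u_i)$ be the unique zero of $g_j$ on the line $x_1=i$. Then
\[
 |u_{-1}-4p_j|<1,\qquad |u_0-2r_j|<1,\qquad |u_1-4q_j|<1.
\]
Since $g_j$ is affine, $u_0=(u_{-1}+u_1)/2$. Thus $u_0$ has distance less than $1$ from both $2(p_j+q_j)$ and $2r_j$. These are even integers, so they are equal, and $p_j+q_j=r_j$.
\end{proof}

The proof leaves some room for error, which gives the following stronger statement.

\begin{corollary}\label{cor:gap}
For $d=2$, it is NP-hard to distinguish between the following cases.
\begin{enumerate}
\item[(i)] Some network with $k$ neurons and $a_1=\dots=a_k=1$ fits the data.
\item[(ii)] For every network $\phi$ with $k$ neurons and every affine function $\ell$, some data point $(\mathbf x,y)$ satisfies $|\phi(\mathbf x)+\ell(\mathbf x)-y|\ge1/4$.
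\end{enumerate}
\end{corollary}

\begin{proof}
Yes-instances of DNMTS lead to case~(i) by~\eqref{eq:solution}. Now suppose that (ii) fails for some $\phi$ and $\ell$. Replacing the labels in~\eqref{eq:bend} by the values of $\phi+\ell$ changes the left-hand side by less than $(1+2+1)/4=1$, so it remains nonzero. Hence $\phi$ is not affine on any window. This is all we used in Lemma~\ref{lem:bijection} and in the converse direction above, so the DNMTS instance is a yes-instance.
\end{proof}

\section{NP-Hardness for One Dimension}

On a single line there is nothing to match. However, each neuron can still point to the left or to the right, and this choice is already hard.

\begin{theorem}\label{thm:one}
For $d=1$ and $\gamma=0$, \RELU{} is NP-hard.
\end{theorem}

We reduce from the following NP-complete problem~\cite[Problem~SP2]{GJ79}.

\problemdef{Exact Cover by 3-Sets}
{A number $q\in\N$ and a set $\mathcal F$ of three-element subsets of $[3q]$.}
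{Is there an \emph{exact cover}, that is, a subset $\mathcal S\subseteq\mathcal F$ that partitions $[3q]$?}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $k\coloneqq|\mathcal F|$, where we may assume $k\ge2$. Following Karp~\cite{Kar72}, we encode each set $F\subseteq[3q]$ by the integer $t_F\coloneqq\sum_{e\in F}(k+1)^e$, and we put $\tau\coloneqq t_{[3q]}$. Different sets have codes at distance at least~$3$. Adding at most $k$ codes in base $k+1$ causes no carries. Hence $\mathcal S\subseteq\mathcal F$ is an exact cover if and only if $\sum_{F\in\mathcal S}t_F=\tau$, and in that case $|\mathcal S|=q$.

Our data points are the integers $t_F-2,\dots,t_F+2$ for all $F\in\mathcal F$, labeled by the values of
\[
 f(x)\coloneqq\sum_{F\in\mathcal F}[x-t_F]_+-qx+\tau.
\]
They can be computed in polynomial time, and we ask for a fit with $k$ neurons. For $\mathcal S\subseteq\mathcal F$, consider the network
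\[
 \phi_{\mathcal S}(x)\coloneqq\sum_{F\in\mathcal F\setminus\mathcal S}[x-t_F]_++\sum_{F\in\mathcal S}[t_F-x]_+.
\]
The identity $[-z]_+=[z]_+-z$ gives
\[
 \phi_{\mathcal S}(x)-f(x)=(q-|\mathcal S|)\,x+\sum_{F\in\mathcal S}t_F-\tau.
\]
This affine function vanishes at all data points if and only if both its coefficients are zero. So $\phi_{\mathcal S}$ fits the data if and only if $\mathcal S$ is an exact cover.

It remains to show that every fitting network $\phi$ with $k$ neurons is of the form $\phi_{\mathcal S}$. Write $\Delta h(x)\coloneqq h(x-1)-2h(x)+h(x+1)$. For every $F\in\mathcal F$, the labels imply
\[
 \Delta\phi(t_F)=1\qquad\text{and}\qquad\Delta\phi(t_F\pm1)=0.
\]
By the first equation and Observation~\ref{obs:cross}, each of the $k$ disjoint intervals $[t_F-1,t_F+1]$ is crossed by a neuron. A neuron crosses at most one of them, so crossing is again a bijection.

Fix $F$ and write its neuron as $a[w(x-u)]_+$ with $w\neq0$ and $|u-t_F|<1$. All other neurons have their zeros at distance more than $2$ from $t_F$ and are therefore affine on $[t_F-2,t_F+2]$. It follows that
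\[
 \Delta\phi(x)=a\,|w|\,\bigl[1-|x-u|\bigr]_+\qquad\text{for }x\in\{t_F-1,\,t_F,\,t_F+1\}.
\]
Now $\Delta\phi(t_F\pm1)=0$ forces $u=t_F$, and then $\Delta\phi(t_F)=1$ forces $a=|w|=1$. Thus the neuron is $[x-t_F]_+$ or $[t_F-x]_+$, as required.
\end{proof}

\section{Hardness for Linear Threshold Activations}

A two-layer \emph{linear threshold network} is a function $\sum_{j=1}^ka_j\mathds 1_{\{g_j(\mathbf x)>0\}}$ with affine functions $g_j$ and real coefficients $a_j$. Froese and Hertrich~\cite{FH23} extended their theorem to such networks. Our proof extends as well, and it needs only two data points per number.

\begin{corollary}\label{cor:lt}
For $d=2$, it is NP-hard to decide whether a linear threshold network with $k$ neurons fits given data.
\end{corollary}

\begin{proof}
Let $k$ and the sets $T_i$ be as in the proof of Theorem~\ref{thm:two}. For each $t\in T_i$ and $z=t\pm1/2$, introduce the data point $(i,z)$ with label $|\{s\in T_i\mid s<z\}|$. Given a solution of DNMTS, the network $\sum_j\mathds 1_{\{g_j>0\}}$ with $g_j$ from~\eqref{eq:solution} fits these data.

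Conversely, consider a fitting network. The labels at $(i,t\pm1/2)$ differ, so some $g_j$ is positive at exactly one of these two points. This $g_j$ has a unique zero $(i,u)$ on the line $x_1=i$, and $|u-t|\le1/2$. No neuron can serve two elements of $T_i$ in this way, so we obtain a bijection between the neurons and $T_i$ for each~$i$. The last paragraph of the proof of Theorem~\ref{thm:two} now yields a solution of DNMTS.
\end{proof}

\section{Conclusion}

NP-hardness of training in the plane follows from two elementary facts: every bend in the data needs a neuron, and a straight line meets three equidistant vertical lines in an arithmetic progression. Our reductions do not answer the following questions.
\begin{itemize}
\item Is exact fitting for $d=1$ strongly NP-hard?
\item Is training for $d=2$ fixed-parameter tractable with respect to~$k$, as asked in~\cite{FH23}? Our instances have only $O(k)$ data points, so a negative answer would need a different construction.
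\end{itemize}

\end{document}
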